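\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks[1]
\title{Failure of Rockafellar's Local Boundedness Theorem Beyond Reflexivity via a Discrete Maximally Monotone Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
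\vspace{-1.5em}
\begin{abstract}
Rockafellar proved in 1969 that a maximally monotone operator on a reflexive Banach space can be locally bounded at a point of its domain only if that point is interior to the domain. We show that reflexivity cannot be omitted. Starting from the triangular mechanism used by Yang and Bo\c{t} to refute the sum conjecture, we construct, on every separable nonreflexive Banach space, a maximally monotone operator whose entire graph is a sequence $(x_n,x_n^*)$ with $\norm{x_n}\to+\infty$. This operator is bounded on bounded sets, and all points of its domain are isolated. Hence Rockafellar's theorem characterizes reflexivity among separable spaces. Moreover, a nonzero Banach space carries a maximally monotone operator with countable graph if and only if it is separable and nonreflexive.
\end{abstract}

\section{Motivation and the local boundedness question}

This note grew out of Yang's counterexample to the sum conjecture \cite{Yang} and its explicit form due to Bo\c{t} \cite{Bot}. We borrow two ideas from these papers. First, a triangular pairing allows a large displacement of the dual variable at a small cost in monotonicity. Second, a gap in a monotone graph is compatible with maximality if it could only be filled by a functional of infinite norm. We apply these ideas to a question which neither paper treats.

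All Banach spaces are real. A set $G\subseteq X\times X^*$ is monotone if $\pair{x-y}{x^*-y^*}\ge0$ for all $(x,x^*),(y,y^*)\in G$. It is strictly monotone if the inequality is strict for distinct elements of $G$. An operator $A:X\rightrightarrows X^*$ with monotone graph is maximally monotone if $\gra A$ contains every $(z,p)\in X\times X^*$ satisfying
\begin{equation}\label{eq:related}
 \pair{x-z}{x^*-p}\ge0\qquad\forall(x,x^*)\in\gra A.
\end{equation}
We call $A$ locally bounded at $x$ if it maps some neighborhood of $x$ into a bounded set.

A maximally monotone operator is locally bounded at every interior point of its domain. The converse is the implication
\begin{equation}\label{eq:LB}
 x\in\dom A\ \text{ and }\ A\text{ is locally bounded at }x
 \quad\Longrightarrow\quad x\in\inte(\dom A).
\end{equation}
Rockafellar \cite[Theorem~1]{RockafellarLB} proved \eqref{eq:LB} for maximally monotone $A$ when $X$ is reflexive, and in any Banach space when $\inte(\conv\dom A)\ne\varnothing$. Vesel\'y proved it whenever $\overline{\dom A}$ is convex (see \cite{Phelps}). These results leave open whether \eqref{eq:LB} holds for every maximally monotone operator. We know of no earlier answer.

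The operators in \cite{Yang,Bot} have nonconvex domain closures, so Vesel\'y's theorem cannot settle the question. Nonconvexity is not enough to refute \eqref{eq:LB}, however. The operator in \cite{Bot} satisfies
\[
 A\bigl(x+\lambda(e_{b,j}+e_{b,j+1})\bigr)=Ax+\lambda4^b(e_{b,j}-e_{b,j+1})
 \qquad\forall x\in\dom A,\ \lambda\in\R,\ b,j\ge1,
\]
and is therefore unbounded near every point of its domain. In both papers the graph is a union of translates of an infinite-dimensional subspace, and maximality is proved by testing along this subspace. We dispense with that linear structure. We also replace the triangular matrices on $c_0$, whose use goes back to \cite{Gossez,BBWY}, by the triangular systems which James \cite{James} found in every nonreflexive space.

\section{The discrete operator and the geometric idea}

\begin{theorem}\label{thm:main}
Let $X$ be a separable nonreflexive Banach space, let $F\subseteq X\times X^*$ be a nonempty finite strictly monotone set, and let $(r_n)_{n\ge1}$ be any sequence of positive numbers. There is a maximally monotone operator $A:X\rightrightarrows X^*$ whose graph is strictly monotone and has the form
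\[
 \gra A=F\cup\{(x_n,x_n^*):n\ge1\},\qquad \norm{x_n}\ge\max\{n,r_n\}\quad\forall n\ge1.
\]
\end{theorem}

The proof uses bounded sequences $(u_n)$ in $X$ and $(f_n)$ in $X^*$ with a triangular pairing. Suppose that a point $(y,y^*)$ with $\pair{y}{f_n}=0$ is moved to
\[
 (y+tu_n,\;y^*-sf_n),
\]
where $s$ is large and $st$ is small. The moved point violates monotonicity by about $st$ against every $(y,p)$ with $\norm p$ much smaller than $s$. If the points $y$ lie in a suitable cone, two moved points also lose only about $st$ against each other, and they can \emph{share} this loss. We give each of them an allowance of $\frac34st$. Two allowances restore monotonicity within the family, while one allowance does not save $(y,p)$.

An allowance is later paid for by splitting the point into two distant points, placed symmetrically about it. Only these distant points enter the graph. At stage $b$ we rule out all $(z,p)$ with $\norm z<b$ and $\norm p\le b$, unless $z$ is close, in a suitable seminorm, to the finitely many domain points already chosen. In the end, a pair lying over a gap of the domain would need $\norm p>b$ for all large $b$.

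\section{Triangular systems, weighted points, and extensions}

Let $X$, $F$ and $(r_n)$ be as in Theorem~\ref{thm:main}. Fix a dense sequence $(a_j)_{j\ge1}$ in $X$ which contains the first components of the elements of $F$. Fix also unit vectors $(g_i)_{i\ge1}$ in $X^*$ with $\norm x=\sup_i|\pair{x}{g_i}|$ for every $x\in X$. The seminorms
\[
 \rho_k(x)=\max_{1\le i\le k}|\pair{x}{g_i}|
\]
increase pointwise to the norm. The first lemma is James's construction \cite{James}, adapted to these data. It is the only place where nonreflexivity is used.

\begin{lemma}\label{lem:james}
There are $\kappa\ge1$ and sequences $(u_n)_{n\ge1}$ in $X$ and $(f_n)_{n\ge1}$ in $X^*$, with $\norm{u_n}\le\kappa$ and $\norm{f_n}\le1$, such that
\begin{align}
 \pair{u_n}{f_j}&=\begin{cases}1,&j\le n,\\0,&j>n,\end{cases}\label{eq:triangle}\\
 \pair{a_j}{f_n}&=0\qquad\forall n\ge j,\label{eq:finite}\\
 \rho_k(u_n-u_{n'})&=0\qquad\forall n,n'\ge k,\label{eq:invisible}
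\end{align}
and such that $V_0=\bigcap_{n\ge1}\ker f_n$ is infinite-dimensional.
\end{lemma}
\begin{proof}
Choose $e\in X^{**}$ with $\dist(e,X)>1$, and put $\kappa=\norm e+1$. Suppose that $u_j$ and $f_j$ have been chosen for $j<n$. Let $E$ be the span of $a_1,\dots,a_n,u_1,\dots,u_{n-1}$. Since $E$ is finite-dimensional, the norm of the restriction of $e$ to $E^\perp$ equals $\dist(e,E)>1$. Hence there is $f_n\in E^\perp$ with $\norm{f_n}\le1$ and $e(f_n)=1$. By Helly's lemma, some $u_n\in X$ with $\norm{u_n}\le\kappa$ agrees with $e$ on $f_1,\dots,f_n,g_1,\dots,g_n$. This gives \eqref{eq:triangle}--\eqref{eq:invisible}.

By \eqref{eq:triangle}, the vectors $u_{2n+1}-u_{2n}$ are linearly independent and are annihilated by every $f_{2j}$. Replacing $(u_n,f_n)$ by $(u_{2n},f_{2n})$ preserves \eqref{eq:triangle}--\eqref{eq:invisible} and makes $V_0$ infinite-dimensional.
\end{proof}

The counterpart of the quadratic identity for the triangular blocks in \cite{Yang,Bot} is
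\begin{equation}\label{eq:energy}
 \pair{u_n}{f_n}=1,\qquad\pair{u_n-u_{n'}}{f_n-f_{n'}}=1\quad\forall n\ne n'.
\end{equation}

A \emph{weighted point} is a triple $m=(x,x^*,\gamma)\in X\times X^*\times[0,+\infty)$, and $\gamma$ is its \emph{weight}. A pair $(z,p)$ is identified with $(z,p,0)$. For $m=(x,x^*,\gamma)$ and $m'=(y,y^*,\gamma')$, put
\[
 d(m,m')=\pair{x-y}{x^*-y^*}+\gamma+\gamma'.
\]
We say that $m$ \emph{excludes} $(z,p)$ if $d(m,(z,p))<0$.

The next lemma is the extension theorem of Debrunner and Flor \cite{DF} with weights added. The standard minimax proof applies.

\begin{lemma}\label{lem:extension}
Let $\Gamma\subseteq X^*$ be convex and weak$^*$ compact. Let $S$ be a nonempty set of weighted points whose second components lie in $\Gamma$, with $d(m,m')\ge0$ for all $m,m'\in S$. For every countable $Y\subseteq X$ there is a map $\alpha:Y\to\Gamma$ with monotone graph such that
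\[
 d\bigl((y,\alpha(y)),m\bigr)\ge0\qquad\forall y\in Y,\ m\in S.
\]
\end{lemma}
\begin{proof}
Fix $y\in X$ and finitely many $m_i=(w_i,w_i^*,\gamma_i)\in S$. For probability vectors $\lambda$ and $\mu$, set
\[
 \Phi(\lambda,\mu)=\sum_i\lambda_i\,d\Bigl(\bigl(y,\textstyle\sum_j\mu_jw_j^*\bigr),m_i\Bigr).
\]
This function is affine in each variable, and expansion gives
\[
 \Phi(\lambda,\lambda)=\frac12\sum_{i,j}\lambda_i\lambda_j\,d(m_i,m_j)\ge0.
\]
By von Neumann's minimax theorem, some $\mu$ satisfies $\Phi(\lambda,\mu)\ge0$ for all $\lambda$. Thus the weak$^*$ closed sets $\{y^*\in\Gamma:d((y,y^*),m)\ge0\}$, $m\in S$, have the finite intersection property. Let $\alpha(y)$ be a common point. The set $S\cup\{(y,\alpha(y),0)\}$ again satisfies the hypotheses, so we can treat the elements of $Y$ one after another.
\end{proof}

Write $F(S)$ for the set of points of $S$ of weight zero. A countable set $S$ of weighted points is \emph{admissible} if $F(S)$ is finite and nonempty and there are $C,\sigma>0$, $n_0\in\N$, and a closed subspace $V$ of finite codimension in $V_0$ such that every $m=(x,x^*,\gamma)\in S$ satisfies:
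\begin{itemize}
\item[(A1)] $\norm x\le C$, $\norm{x^*}\le C$, and either $\gamma=0$ or $\gamma\ge\sigma$;
\item[(A2)] $d(m,m')\ge\sigma$ for every $m'\in S\setminus\{m\}$;
\item[(A3)] $\pair{x}{f_n}\ge0$ for every $n\ge n_0$;
\item[(A4)] $x^*$ vanishes on $V$.
\end{itemize}
The set $F$, with all weights zero, is admissible. Indeed, (A2) follows from strict monotonicity, (A3) follows from \eqref{eq:finite}, and (A4) involves only finitely many functionals.

\section{Monotonicity}

We describe three operations which preserve admissibility, and then use them to define $A$. In each proof, $C$, $\sigma$, $n_0$ and $V$ are the data belonging to the given set $S$. The first operation is the triangular displacement.

\begin{lemma}\label{lem:push}
Let $S$ be admissible, let $b,k\in\N$, and put
\begin{equation}\label{eq:U}
 U=\Bigl\{z\in X:\norm z<b,\ \ \rho_k(z-x)>\tfrac1b\ \ \forall(x,x^*)\in F(S)\Bigr\}.
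\end{equation}
There is a countable set $P$ of points of positive weight such that $S\cup P$ is admissible and every $(z,p)$ with $z\in U$ and $\norm p\le b$ is excluded by a point of $P$.
\end{lemma}
\begin{proof}
We may assume that $n_0>k$. The set $U$ is open, so $Z=U\cap\{a_j:j\ge1\}$ is dense in $U$.

\emph{Step 1: moving $Z$ into the cone defined by \textup{(A3)}.} Let $z\in Z$. By \eqref{eq:finite}, the sequence $(\pair{z}{f_n})_{n\ge n_0}$ is eventually zero. It therefore attains its minimum $-\beta_z\le0$ at some index $n_z\ge n_0$, and $\beta_z\le\norm z<b$. Choose $N_z\ge n_z$ such that $\pair{z}{f_n}=0$ for $n>N_z$, and set
\[
 y_z=z+\beta_z(u_{N_z}-u_{n_0-1}).
\]
By \eqref{eq:triangle}, the number $\pair{y_z-z}{f_n}$ equals $\beta_z$ for $n_0\le n\le N_z$, and it equals $0$ for $n>N_z$. Together with \eqref{eq:invisible}, this gives
\begin{equation}\label{eq:cone}
\begin{gathered}
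 \pair{y_z}{f_n}\ge0\quad\forall n\ge n_0,\qquad\pair{y_z}{f_{n_z}}=0,\qquad\pair{y_z-z}{f_{n_z}}=\beta_z,\\
 \norm{y_z-z}\le2\kappa\beta_z,\qquad\rho_k(y_z-z)=0.
\end{gathered}
\end{equation}

\emph{Step 2: an extension with a uniform margin.} Let $\eta=\min\{1,\sigma/(8C)\}$. Form a set $S'$ from $S$ as follows. Lower every positive weight by $\sigma/4$, and replace each $(x,x^*)\in F(S)$ by the points
\[
 (x,\,x^*\pm\eta g_i,\,0),\qquad1\le i\le k.
\]
All weights remain nonnegative by (A1). Since $2C\eta\le\sigma/4$, modifying one argument lowers $d$ by at most $\sigma/4$. Hence $d\ge\sigma/2$ for two points of $S'$ which come from different points of $S$. Two points which come from the same point of $S$ have the same first component, so $d\ge0$ for them. Put
\[
 V'=V\cap\bigcap_{i\le k}\ker g_i,\qquad
 \Gamma=\{x^*\in X^*:\norm{x^*}\le C+1,\ x^*|_{V'}=0\}.
\]
Apply Lemma~\ref{lem:extension} to $S'$, $\Gamma$ and $Y=\{y_z:z\in Z\}$, and write $y_z^*=\alpha(y_z)$.

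If $m\in S$ has positive weight, then $d((y_z,y_z^*),m)\ge\sigma/4$. If $(x,x^*)\in F(S)$, then testing with both signs and all $i\le k$ gives
\[
 \pair{y_z-x}{y_z^*-x^*}\ge\eta\rho_k(y_z-x)=\eta\rho_k(z-x)>\frac\eta b.
\]
With $\tau=\min\{\sigma/4,\eta/b\}$, we have proved
\begin{equation}\label{eq:margin}
 d\bigl((y_z,y_z^*),m\bigr)\ge\tau\qquad\forall z\in Z,\ m\in S.
\end{equation}

\emph{Step 3: the displacement.} Set
\[
 R=b+C+1,\qquad s=16\kappa R,\qquad t=\frac\tau s,
\]
so that $st=\tau$ and $\kappa Rt=\tau/16$. Define $P=\{m_z:z\in Z\}$, where
\begin{equation}\label{eq:displaced}
 \boxed{m_z=\bigl(y_z+tu_{n_z},\ y_z^*-sf_{n_z},\ \tfrac34\tau\bigr).}
\end{equation}
The set $S\cup P$ satisfies (A1) with new constants. It satisfies (A3) by \eqref{eq:triangle} and \eqref{eq:cone}. It satisfies (A4) with the subspace $V'$, because every $f_n$ vanishes on $V_0$.

To check (A2), fix $z\in Z$ and abbreviate $y=y_z$, $y^*=y_z^*$, $n=n_z$. For $m=(x,x^*,\gamma)\in S$, we obtain from \eqref{eq:energy}, \eqref{eq:cone}, \eqref{eq:margin} and (A3) that
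\begin{align*}
 d(m_z,m)&=d\bigl((y,y^*),m\bigr)+t\pair{u_n}{y^*-x^*}+s\pair{x}{f_n}-st+\tfrac34\tau\\
 &\ge\tau-2\kappa Rt+0-\tau+\tfrac34\tau=\tfrac58\tau.
\end{align*}
Now let $z'\in Z$, with corresponding $y'$, $y'^*$, $n'$. Since $\pair{y}{f_n}=\pair{y'}{f_{n'}}=0$,
\begin{align*}
 d(m_z,m_{z'})={}&\pair{y-y'}{y^*-y'^*}+t\pair{u_n-u_{n'}}{y^*-y'^*}\\
 &+s\bigl(\pair{y}{f_{n'}}+\pair{y'}{f_n}\bigr)-st\pair{u_n-u_{n'}}{f_n-f_{n'}}+\tfrac32\tau\\
 \ge{}&0-4\kappa Rt+0-\tau+\tfrac32\tau=\tfrac14\tau.
\end{align*}
Here the first term is nonnegative by the monotonicity of $\alpha$, the third is nonnegative by \eqref{eq:cone}, and the fourth is $0$ or $-\tau$ by \eqref{eq:energy}. Thus $S\cup P$ is admissible.

\emph{Step 4: exclusion.} Let $\norm p\le b$. For $z\in Z$, with the same abbreviations, we have $\norm{y^*-p}\le R$. Hence \eqref{eq:cone} gives
\begin{align*}
 d\bigl(m_z,(z,p)\bigr)&=\pair{y-z+tu_n}{y^*-p}-s\pair{y-z+tu_n}{f_n}+\tfrac34\tau\\
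 &\le(2\beta_z+t)\kappa R-s(\beta_z+t)+\tfrac34\tau\\
 &=-\tfrac78s\beta_z-\tfrac3{16}\tau\le-\tfrac3{16}\tau.
\end{align*}
For an arbitrary $\bar z\in U$, it follows that
\[
 d\bigl(m_z,(\bar z,p)\bigr)\le-\tfrac3{16}\tau+(R+s)\norm{z-\bar z}\qquad\forall z\in Z.
\]
The constants $\tau$, $R$ and $s$ do not depend on $z$. The right-hand side is therefore negative for $z\in Z$ close enough to $\bar z$.
\end{proof}

The second operation excludes wrong values at the points already chosen.

\begin{lemma}\label{lem:probe}
Let $S$ be admissible, $(x,x^*)\in F(S)$ and $j\in\N$. There is a point $m$ of positive weight such that $S\cup\{m\}$ is admissible and $m$ excludes every $(x,p)$ with $\pair{a_j}{p-x^*}>1$.
\end{lemma}
\begin{proof}
Choose $\varepsilon>0$ with $2C\varepsilon\norm{a_j}\le\sigma/2$, and let $m=(x+\varepsilon a_j,x^*,\varepsilon)$. Then
\[
 d\bigl(m,(x,p)\bigr)=\varepsilon\bigl(1-\pair{a_j}{p-x^*}\bigr)\qquad\forall p\in X^*.
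\]
This proves the exclusion statement and shows that $d(m,(x,x^*))=\varepsilon$. Every other $m'\in S$ satisfies
\[
 d(m,m')\ge d\bigl((x,x^*),m'\bigr)-2C\varepsilon\norm{a_j}\ge\frac\sigma2.
\]
Thus (A2) holds. Conditions (A1) and (A4) are immediate, and (A3) holds by \eqref{eq:finite} once $n_0\ge j$.
\end{proof}

The third operation removes a weight.

\begin{lemma}\label{lem:split}
Let $S$ be admissible, let $m\in S$ have positive weight, and let $r>0$. There are two distinct points $m^+,m^-\notin S$ of weight zero, whose first components have norm at least $r$, such that $(S\setminus\{m\})\cup\{m^+,m^-\}$ is admissible. Every pair excluded by $m$ is excluded by $m^+$ or by $m^-$.
\end{lemma}
\begin{proof}
Write $m=(x,x^*,\gamma)$. Since $V$ is infinite-dimensional, there are unit vectors $v\in V$ and $v^*\in X^*$ with $\pair{v}{v^*}=1$. For $L>\max\{r+C,\,2C,\,4C\gamma/\sigma\}$, set
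\[
 m^\pm=\Bigl(x\pm Lv,\ x^*\pm\frac\gamma Lv^*,\ 0\Bigr).
\]
The first components have norm greater than $\max\{r,C\}$, so $m^\pm\notin S$. For every weighted point $m'=(y,y^*,\gamma')$,
\begin{equation}\label{eq:split}
 d(m^\pm,m')=d(m,m')\pm L\pair{v}{x^*-y^*}\pm\frac\gamma L\pair{x-y}{v^*}.
\end{equation}
Thus $d(m,m')$ is the average of $d(m^+,m')$ and $d(m^-,m')$, which proves the last assertion.

If $m'\in S\setminus\{m\}$, the middle term in \eqref{eq:split} vanishes by (A4), and the last term has modulus at most $2C\gamma/L\le\sigma/2$. Hence $d(m^\pm,m')\ge\sigma/2$. Also $d(m^+,m^-)=4\gamma>0$, so (A2) holds. Condition (A1) is clear, (A3) is preserved because $v\in V_0$, and (A4) holds with $V\cap\ker v^*$.
\end{proof}

We now define admissible sets $S_b$, $b\ge0$, starting from $S_0=F$. Suppose that $S_{b-1}$ is given, and write $F_{b-1}=F(S_{b-1})$. This set is finite, so we can choose $k_b\ge b$ with
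\begin{equation}\label{eq:kb}
 \norm x\le\rho_{k_b}(x)+1\qquad\forall(x,x^*)\in F_{b-1}.
\end{equation}
Stage $b$ consists of the following steps, each applied to the result of the preceding one.
\begin{enumerate}
\item Apply Lemma~\ref{lem:push} with $b$ and $k=k_b$. Denote the set \eqref{eq:U} by $U_b$.
\item Apply Lemma~\ref{lem:probe} successively for all $(x,x^*)\in F_{b-1}$ and all $j\le b$.
\item Apply Lemma~\ref{lem:split} to one point of positive weight, with $r=\max\{2b,r_{2b-1},r_{2b}\}$. Call the two new points $(x_{2b-1},x_{2b-1}^*)$ and $(x_{2b},x_{2b}^*)$, and call the resulting set $S_b$.
\end{enumerate}
Step 2 guarantees that a point of positive weight is present in step 3. To select one, fix an enumeration of $\N\times\N$, and give the points of positive weight added at stage $b$ distinct labels in $\{b\}\times\N$. In step 3, split the point whose label comes first among those present. Each label has finitely many predecessors, so every point of positive weight is split at some stage.

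Points of weight zero are never removed, and they are added only in step 3. Define $A$ by
\[
 \gra A=\bigcup_{b\ge0}F_b=F\cup\{(x_n,x_n^*):n\ge1\}.
\]
By construction, $\norm{x_n}\ge\max\{n,r_n\}$. Two distinct elements of $\gra A$ belong to a common $F_b$, so (A2) shows that $\gra A$ is strictly monotone.

\section{Maximal monotonicity}

Let $(z,p)\in X\times X^*$ satisfy \eqref{eq:related}. This says that no point of $\gra A$ excludes $(z,p)$. Every point of positive weight is eventually split into two points of $\gra A$. By the last assertion of Lemma~\ref{lem:split},
\begin{equation}\label{eq:survivor}
 \text{no weighted point occurring in the construction excludes }(z,p).
\end{equation}

We first locate $z$. Let $b>\max\{\norm z,\norm p\}$. By \eqref{eq:survivor} and step 1 of stage $b$, we have $z\notin U_b$. Hence there is $(w_b,w_b^*)\in F_{b-1}$ with
\begin{equation}\label{eq:near}
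 \rho_{k_b}(z-w_b)\le\frac1b.
\end{equation}
From \eqref{eq:kb} and \eqref{eq:near}, we get
\[
 \norm{w_b}\le\rho_{k_b}(w_b)+1\le\norm z+2.
\]
Only finitely many elements of $\gra A$ have a first component of norm at most $\norm z+2$. Therefore one element $(w,w^*)\in\gra A$ equals $(w_b,w_b^*)$ for infinitely many $b$. Let $b\to+\infty$ along these indices in \eqref{eq:near}. Since $k_b\ge b$ and $\rho_k$ increases to the norm,
\[
 \boxed{z=w.}
\]

It remains to identify $p$. Suppose that $p\ne w^*$. By the density of $(a_j)$, there is $j$ with $\pair{a_j}{p-w^*}>1$. Choose $b\ge j$ with $(w,w^*)\in F_{b-1}$. Step 2 of stage $b$ provides a point which excludes $(w,p)$, contrary to \eqref{eq:survivor}. Hence
\[
 \boxed{p=w^*.}
\]
Thus $(z,p)\in\gra A$, and $A$ is maximally monotone. Theorem~\ref{thm:main} is proved.

\section{Failure of the local boundedness theorem through isolated points}

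\begin{proposition}\label{prop:failure}
The operator $A$ of Theorem~\ref{thm:main} is single-valued on its domain and bounded on bounded sets. Its domain is closed and discrete, and \eqref{eq:LB} fails at every point of $\dom A$. One can arrange that
\begin{equation}\label{eq:onepoint}
 \{(x,x^*)\in\gra A:\norm x<1\}=\{(0,0)\}.
\end{equation}
\end{proposition}
\begin{proof}
Strict monotonicity implies that distinct elements of $\gra A$ have distinct first components. Since $\norm{x_n}\ge n$, only finitely many elements of $\gra A$ lie over any bounded subset of $X$. Thus $A$ is bounded on bounded sets, and $\dom A$ is closed and discrete. In particular, $A$ is locally bounded everywhere, while $\inte(\dom A)=\varnothing$. The choice $F=\{(0,0)\}$ gives \eqref{eq:onepoint}.
\end{proof}

The failure passes to many nonseparable spaces by the pullback argument of \cite[Theorem~2]{Yang}, which we recall in the proof.

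\begin{proposition}\label{prop:quotient}
Let $Y$ be a Banach space with a separable nonreflexive quotient. Then $Y$ carries a maximally monotone operator which is bounded on bounded sets and whose domain has empty interior.
\end{proposition}
\begin{proof}
Let $Q:Y\to X$ be a bounded linear surjection onto a separable nonreflexive Banach space, and let $A$ be as in Theorem~\ref{thm:main}. The operator $B=Q^*AQ$ is monotone and bounded on bounded sets. Its domain $Q^{-1}(\dom A)$ has empty interior because $Q$ is open.

Suppose that $\pair{y-z}{y^*-p}\ge0$ for all $(y,y^*)\in\gra B$. Translating $y$ along $\ker Q$ shows that $p$ vanishes on $\ker Q$, so $p=Q^*q$ for some $q\in X^*$. As $Q$ is onto, $(Qz,q)$ satisfies \eqref{eq:related}. Hence $q\in A(Qz)$ and $p\in Bz$.
\end{proof}

\section{The reflexivity consequence}

\begin{corollary}\label{cor:reflexive}
For a separable Banach space $X$, the following statements are equivalent.
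\begin{itemize}
\item[(i)] $X$ is reflexive.
\item[(ii)] Every maximally monotone operator on $X$ satisfies \eqref{eq:LB}.
\item[(iii)] Every maximally monotone operator on $X$ which is bounded on bounded sets has full domain.
\end{itemize}
\end{corollary}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is Rockafellar's theorem \cite[Theorem~1]{RockafellarLB}.

Assume (ii), and let $A$ be maximally monotone and bounded on bounded sets. Then $\dom A$ is nonempty and open. If $y_n\to z$ and $y_n^*\in Ay_n$, then $(y_n^*)$ is bounded and has a weak$^*$ cluster point $p$. The pair $(z,p)$ satisfies \eqref{eq:related}, so $z\in\dom A$. Thus $\dom A$ is also closed, and it equals $X$.

Finally, (iii)$\Rightarrow$(i) follows from Proposition~\ref{prop:failure}.
\end{proof}

Both hypotheses on the space in Theorem~\ref{thm:main} are necessary.

\begin{corollary}\label{cor:countable}
A nonzero Banach space $X$ carries a maximally monotone operator with countable graph if and only if $X$ is separable and nonreflexive.
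\end{corollary}
\begin{proof}
Sufficiency is Theorem~\ref{thm:main}. Conversely, let $A$ be maximally monotone with countable graph. If $X$ is not separable, some $g\in X^*\setminus\{0\}$ vanishes on $\dom A$. For $(x,x^*)\in\gra A$, maximality then gives $(x,x^*+\lambda g)\in\gra A$ for all $\lambda\in\R$, which is impossible.

If $X$ is reflexive, choose an equivalent norm for which $X$ and $X^*$ are strictly convex. The duality map $J$ is then single-valued, and $A+J$ is onto $X^*$ (see \cite{RockafellarSum} for the renorming and the surjectivity). Thus $(x,x^*)\mapsto x^*+Jx$ maps the countable set $\gra A$ onto $X^*\ne\{0\}$, which is again impossible.
\end{proof}

Proposition~\ref{prop:quotient} does not cover nonreflexive spaces all of whose separable quotients are reflexive, such as $\ell^\infty$. We do not know whether \eqref{eq:LB} holds for all maximally monotone operators on such spaces.

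\section*{Disclosure of AI assistance}

The construction and the text were produced by an AI system. They have not been independently checked by a human reader.

\end{document}
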